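# QUARKS, LEPTONS AND GAUGE BOSONS AS COMPOSITES OF NON-CHIRAL CONSTITUENTS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We construct a four-dimensional supersymmetric model in which the quarks, leptons, gluons, electro-weak gauge bosons and their super-partners are all composite. The fundamental particles belong to a real representation of $Spin(9)\times SU(9)\times Spin(9)$, so that the microscopic theory is not chiral, and they carry no colour, weak isospin or hypercharge. All three gauge couplings are asymptotically free. Assuming the Pouliot–Strassler duality, we exhibit a supersymmetric vacuum whose unbroken gauge group is an emergent $SU(3)\times SU(2)\times U(1)$, free in the infrared. Its massless matter consists of exactly three chiral generations together with vector-like multiplets. The construction extends to any number of generations, and three is the largest number for which it is asymptotically free.

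---

Pradhan [1] proposed that quarks, leptons, gauge bosons and their super-partners are all made of Dirac particles which have none of their quantum numbers. He identified the composites with products of spinor components in 24+1 dimensions and deferred the dynamics of the binding.

Dynamical models have realized parts of this programme. Three composite generations arise in the $SU(15)$ model of Dobrescu [2] and in supersymmetric confining models [3], but there the constituents carry Standard Model charges and the gauge bosons are elementary. Berkooz, Cho, Kraus and Strassler [4] made the gauge bosons composite as well, starting from chiral constituents. The chirality-changing flows of [5] also start from theories that are chiral under their full gauge group. Pouliot [6] discovered that a non-chiral theory can have a chiral dual, and further examples are given in [7,8]. Those chiral duals do not contain three generations, and they are not free in the infrared.

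In this paper we obtain composite matter, composite gauge bosons and chirality together from non-chiral constituents, in 3+1 dimensions. To our knowledge this has not been done before. We show that the theory defined by eqs. (1)–(3) has a supersymmetric vacuum in which

(i) the unbroken gauge group is that of the Standard Model, and no part of it is a subgroup of the microscopic gauge group;

(ii) the massless matter is three generations plus a self-conjugate representation;

(iii) all three gauge couplings are infrared free.

The new step is to join two Pouliot–Strassler theories through a common gauged flavour group. Its condensate breaks the two dual groups in different ways, and the mismatch is chiral.

The derivation uses two published results.

**(A)** $Spin(10)$ with $n\ge 8$ vectors $V^A$ and one spinor $\psi$ is dual to $SU(n-5)$ with a symmetric tensor $s$, $n$ antifundamentals $q_A$, one fundamental $\bar q$, singlets $N^{AB}$ and $Z^A$, and

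$$W=N^{AB}q_Asq_B+Z^Aq_A\bar q+\det s .$$

The operators $VV$, $V\psi\psi$ and $V^5\psi\psi$ correspond to $N$, $Z$ and $q^{n-5}$ respectively [7].

**(B)** Let $SU(N_c)$ with $N_f\ne N_c$ flavours have a tree superpotential that depends on the quarks through the meson matrix $M$. Its vacua with $\det M\neq0$ are the stationary points of

$$W_{\rm tree}(M)+(N_c-N_f)\left(\Lambda^{3N_c-N_f}/\det M\right)^{1/(N_c-N_f)} .$$

In these vacua the quarks have an invertible effective mass matrix $\partial W_{\rm tree}/\partial M$, and $SU(N_c)$ confines with a gaugino condensate [9].

Like every Seiberg duality, (A) is a well-tested conjecture. As is usual for product groups [10], we assume that it survives the gauging of a flavour subgroup and the addition of a superpotential, and that by holomorphy the order in which the gauge factors are treated is immaterial. Our result is conditional on these assumptions.

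The gauge group is $Spin(9)_1\times SU(9)\times Spin(9)_2$, and the fundamental chiral superfields are

$$
\begin{aligned}
&V_1:\ (9,\ 9+\bar 9,\ 1), &\qquad& \psi_1:\ (16,1,1),\\
&V_2:\ (1,\ 9+\bar 9,\ 9), && \psi_2:\ (1,1,16),\\
&\chi_1,\chi_2:\ (1,\ 9+\bar 9+1,\ 1).
\end{aligned}\tag{1}
$$

This representation is real. Every fermion admits a gauge-invariant Dirac or Majorana mass, although we set these masses to zero. The one-loop coefficients $b=3T(\text{adj})-\sum T(\text{matter})$ are $21-18-2=1$ for each $Spin(9)$ and $27-18-2=7$ for $SU(9)$.

Let $I=1,\dots,18$ run over $9+\bar 9$. For $i=1,2$ we form the $Spin(9)_i$ invariants

$$
\begin{aligned}
&N_i^{IJ}=V_i^I\!\cdot V_i^J,\qquad Z_i^0=\psi_i\psi_i,\qquad Z_i^I=V_i^I\!\cdot(\psi_i\gamma\psi_i),\\
&B_i^{IJKL}=V_i^IV_i^JV_i^KV_i^L\!\cdot(\psi_i\gamma^{(4)}\psi_i).
\end{aligned}\tag{2}
$$

The superpotential is

$$W=\sum_{i=1,2}\Big[\tfrac12\mu\,{\rm tr}N_i^2+\chi_i\!\cdot Z_i\Big]+h\,B_1\Pi B_2 ,\tag{3}$$

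where $\mu$ and $h$ are any non-zero numbers. The trace uses the symmetric metric that pairs $9$ with $\bar9$. In the last term we take the components of each $B_i$ with two $9$ and two $\bar 9$ indices. The tensor $\Pi$ projects the four $9$ indices of the product on the $2\times2$ square Young diagram and contracts them with the four $\bar 9$ indices.

We first reduce the two $Spin(9)$ factors. Take $n=19$ in (A), write $A=(0,I)$, and add singlets $\zeta,\zeta_I$ with superpotential $\zeta(N^{00}-1)+\zeta_IN^{0I}$. The vector $V^0$ then breaks $Spin(10)$ to $Spin(9)$. The new singlets pair with its radial mode and with the tenth components of the $V^I$, leaving $Spin(9)$ with 18 vectors and one spinor. On the dual side they set $N^{00}=1$ and $N^{0I}=0$. This is the $Spin(9)$ duality of [7,8], and under it $B\leftrightarrow q^{14}$.

Applied to both factors, it gives the gauge group $SU(14)_1\times SU(9)\times SU(14)_2$. Let $F_i$ be the fundamental representation of $SU(14)_i$. The fields charged under $SU(14)_i$ are

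$$s_i:\ {\rm Sym}^2F_i,\qquad q_i=(Q_i,\tilde Q_i):\ \bar F_i\otimes(9+\bar9),\qquad q_{0i}:\ \bar F_i,\qquad \bar q_i:\ F_i .\tag{4}$$

The terms in (3) make $N_i$, $Z_i$ and $\chi_i$ massive. After they are integrated out, $SU(9)$ has 28 flavours and no other matter. Its meson $M$ is a $28\times28$ matrix with blocks $M_{ij}=Q_i\tilde Q_j$. By (B) the effective superpotential is

$$W_{\rm eff}=\sum_i\Big[-\frac1{2\mu}{\rm tr}(s_i\Sigma_i)^2+q_{0i}s_iq_{0i}+\det s_i\Big]+h\,O(M)-19(\Lambda\det M)^{1/19},\tag{5}$$

where $\Sigma_i=M_{ii}+M_{ii}^T$ and $O$ is the image of $B_1\Pi B_2$.

To write $O$, introduce two sets $\theta_1,\theta_2$ of 14 Grassmann variables and put $m_{ij}=\theta_iM_{ij}\theta_j$. Up to a constant, which we absorb in $h$,

$$O(M)=\int d^{14}\theta_1\,d^{14}\theta_2\ (m_{11}m_{22}-m_{12}m_{21})^7 .\tag{6}$$

Indeed, each integral antisymmetrizes seven $Q_i$ and seven $\tilde Q_i$, so (6) is an $SU(9)$-invariant bilinear in $B_1$ and $B_2$. The bracket is a determinant in the label $i$. By skew Howe duality [11], its seventh power therefore puts the fourteen $Q$'s in the Young diagram with two columns of height seven. Taking complements of these columns in $SU(9)$ gives the $2\times2$ square of (3). The classical condition ${\rm rank}\,M\le9$ constrains only diagrams with ten or more rows. Hence (6) is a non-zero operator, and it cannot mix with the constraints.

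The $SU(14)$ interactions do not correct (5). The fields $\bar q_i$ are absent from it, and a phase rotation of $\bar q_i$ is broken only by the anomaly, under which the instanton factor of $SU(14)_i$ has charge one. A term with $k>0$ such instantons would have degree $-k$ in $\bar q_i$. This is impossible, since the Wilsonian superpotential is regular at $\bar q_i=0$. Flat directions of (5) are thus exact, and so are its massless fields.

We next solve for $M$. Consider the subgroup

$$H=SU(4)\times Sp(6)_L\times Sp(6)_R\times Sp(4)$$

of $SU(14)_1\times SU(14)_2$, embedded as

$$F_1=4+6_L+4',\qquad F_2=\bar4+6_R+4',\tag{7}$$

where $4'$ is the fundamental of $Sp(4)$. The most general antisymmetric $H$-invariant meson is

$$M_{11}=\alpha J_6\oplus\lambda J_4,\qquad M_{22}=\delta J_6\oplus\lambda'J_4,\qquad M_{12}=-M_{21}^T=\beta\,1_4\oplus\rho J_4 .\tag{8}$$

Here $J_6$ and $J_4$ are the symplectic forms, and $1_4$ pairs $4$ with $\bar 4$.

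The last two terms of (5) are invariant under $H$. They are also invariant under $M\to-M^T$, which exchanges $m_{12}$ and $m_{21}$. At a fixed point of these symmetries their gradient is invariant, so it vanishes once it vanishes along the fixed subspace (8).

For antisymmetric $M$, write $m_{11}=2a$, $m_{22}=2d$ and $m_{12}=m_{21}=b$. Then

$$P\equiv{\rm Pf}\,M=\int e^{a+b+d}=\sum_jP_j,\qquad P_j=\int\frac{a^jd^jb^{14-2j}}{(j!)^2(14-2j)!},$$

while

$$O=\int(4ad-b^2)^7=\sum_jc_jP_j,\qquad c_j=(-1)^{7-j}\binom7j4^j(j!)^2(14-2j)!\,.\tag{9}$$

Thus $c_{j+1}/c_j=-2(j+1)/(13-2j)$, and $c_3:c_4:c_5=7:-8:16$.

On (8) the Pfaffian is $P=w(u-v)^2$, with $w=\pm\alpha^3\delta^3\beta^4$, $u=\lambda\lambda'$ and $v=\rho^2$. Counting powers of $M_{11}$, the only non-zero terms are $P_3=wv^2$, $P_4=-2wuv$ and $P_5=wu^2$. With $x=u/v$ and $h'=hc_3/7$, the last two terms of (5) become

$$h'f(x)P-19(\Lambda P^2)^{1/19},\qquad f(x)=\frac{16x^2+16x+7}{(x-1)^2}.\tag{10}$$

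Since $f'(x)=-(48x+30)/(x-1)^3$, this is stationary at

$$x=-\frac58,\qquad f=\frac{16}{13},\qquad P^{17}=\Lambda\Big(\frac{13}{8h'}\Big)^{19}\neq0 .\tag{11}$$

We choose the solution $M_0$ given by

$$\lambda=\lambda'=i\sqrt5\,t,\qquad \rho=\sqrt8\,t,\qquad \alpha=\beta=\delta=\sqrt{13}\,t,\tag{12}$$

with $t$ fixed by (11). Both diagonal blocks of $M_0M_0^\dagger$ equal $13|t|^2$ times the identity, so $M_0$ is D-flat.

The stabilizer of $M_0$ is exactly $H$. Any element of it commutes with $M_0^{-1}{\rm diag}(M_{11},M_{22})$. This matrix has eigenvalue $0$ on $4+\bar4$ and eigenvalue $1$ on $6_L+6_R$. On the two copies of $4'$ its eigenvalues are $\lambda/(\lambda\pm\rho)$, which differ from $0$ and $1$. The element therefore preserves each of the six summands in (7). The forms $J$ make it symplectic on the sextets and on each $4'$. The block $M_{12}$ identifies its two actions on $4'$ and makes its actions on $4$ and $\bar4$ conjugate. Unit determinant then gives $SU(4)$.

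We now break $H$ to the Standard Model. At $M=M_0$ we have $\Sigma_i=0$. Set $q_{0i}=\bar q_i=0$. The first two terms of (5) are then stationary for any $s_i$, being quadratic in $\Sigma_i$ and $q_{0i}$. If ${\rm rank}\,s_i\le11$, the first and second derivatives of $\det s_i$ also vanish. Every such $s_i$ solves the F-term equations, and the mass matrix has no entries involving $s_i$ or $\bar q_i$.

Write

$$4'=2_L+2_R,\qquad 6_L=\mathbb C^2\otimes\mathbb C^3,\qquad 6_R=\mathbb C^2\otimes\mathbb C^3,$$

with each symplectic form equal to $\epsilon\otimes1$. Then $2_L+6_L$ and $2_R+6_R$ each have the form $\mathbb C^2\otimes\mathbb C^4$. We label the basis of $\mathbb C^4$ by $e_0,\dots,e_3$, with $e_0$ belonging to $4'$. Let $K$ be the real antisymmetric $4\times4$ matrix with $K_{01}=K_{12}=K_{23}=1$ and no other entries above the diagonal. Let $\ell$ be a unit vector of $4$, let $\bar\ell$ be its conjugate, and let $f_\pm$ be an orthonormal basis of $2_R$. For any non-zero $\sigma$ and $\tau$ take

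$$
\begin{aligned}
s_1&=\sigma\,(\epsilon\otimes K)_{2_L+6_L}+\tau\,(\ell f_++f_+\ell),\\
s_2&=\sigma\,(\epsilon\otimes K)_{2_R+6_R}+\tau\,(\bar\ell f_-+f_-\bar\ell).
\end{aligned}\tag{13}
$$

These tensors are symmetric. They do not involve the three directions of $4$ or $\bar 4$ orthogonal to $\ell$ or $\bar\ell$, so their ranks are at most 11.

The D-terms of $H$ depend only on the diagonal blocks of $s_is_i^\dagger$. In $SU(4)$ the contributions of $\ell$ and $\bar\ell$ cancel. For each symplectic factor the sum of the relevant blocks has the form $1_2\otimes(\text{real symmetric matrix})$, because $f_+f_+^\dagger+f_-f_-^\dagger=1_2$. Such a matrix is orthogonal to

$$\mathfrak{sp}=\mathfrak{su}(2)\otimes{\rm Sym}\ \oplus\ 1_2\otimes{\rm Antisym}.$$

So (13) is D-flat for $H$.

D-flat points have closed orbits under the complexified group, and each closed orbit of solutions of the F-term equations is a vacuum [12]. The orbit of $M_0$ is closed, and so is the orbit of $(s_1,s_2)$ under the stabilizer of $M_0$. Hence the orbit of $(M_0,s_1,s_2)$ is closed, and it is a supersymmetric vacuum.

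To find the unbroken group, let $(g,l,r,k)\in H$ preserve (13). It must preserve each block separately.

1. The $(4',6_L)$ block of $s_1$ has rank two, with support on $2_L$ and $\mathbb C^2\otimes e_1$. So $k$ preserves $2_L$ and its symplectic complement, that is $k=(k_L,k_R)$, and $l$ acts on $\mathbb C^2\otimes e_1$ as $k_L$.

2. The $(6_L,6_L)$ block is $\sigma\,\epsilon\otimes K'$, where $K'$ is the restriction of $K$ to $e_1,e_2,e_3$. So $l$ commutes with $1\otimes K'$. The vectors $e_1$, $K'e_1$, $K'^2e_1$ span $\mathbb C^3$, and therefore $l=k_L\otimes1$.

3. The same argument for $s_2$ gives $r=k_R\otimes1$.

4. The terms in $\tau$ make $\ell$, $\bar\ell$ and $f_\pm$ eigenvectors, with inverse eigenvalues on $\ell$ and $f_+$. Hence $g\in S(U(3)\times U(1))$, and $g$ determines $k_R$.

Conversely, all such elements preserve (13). The unbroken group is therefore

$$U(3)\times SU(2)=[SU(3)\times SU(2)_L\times U(1)_Y]/\mathbb Z_3,\tag{14}$$

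under which

$$4=(3,1)_{1/6}+(1,1)_{-1/2},\qquad 2_L=(1,2)_0,\qquad 2_R=(1,1)_{1/2}+(1,1)_{-1/2},$$

while $6_L=3\times2_L$ and $6_R=3\times2_R$. The group (14) lies inside the dual group $SU(14)_1\times SU(14)_2$, and $SU(9)$ is confined. This establishes (i).

The chiral content follows from (7). The representation $F_1+F_2$ is self-conjugate under $H$. Hence so are $M$ and the set of fields $q_{0i},\bar q_i$. The eaten multiplets are self-conjugate under (14), and mass terms remove only self-conjugate representations. The net chirality is thus that of

$$
\begin{aligned}
s_1+s_2={}&(4,6_L)+(\bar4,6_R)\\
&+\big[10+\overline{10}+(4+\bar4,\,4')+{\rm Sym}^2(6_L+4')+{\rm Sym}^2(6_R+4')\big].
\end{aligned}\tag{15}
$$

The square bracket is self-conjugate. The first line is three Pati–Salam generations, in the $SU(4)\times Sp(6)\times Sp(6)$ arrangement known from electro-weak flavour unification [13]. This establishes (ii).

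Up to mixing with vector-like multiplets of the same charges, the particles are the following.

**Leptons:**

$$3\times(1,2)_{-1/2}\subset s_1,\qquad 3\times[(1,1)_1+(1,1)_0]\subset s_2 .\tag{16}$$

**Quarks:**

$$3\times(3,2)_{1/6}\subset s_1,\qquad 3\times[(\bar3,1)_{-2/3}+(\bar3,1)_{1/3}]\subset s_2 .\tag{17}$$

**Electro-weak Gauge Bosons:** these are the dual gauge fields of $SU(2)_L\times U(1)_Y$ in (14). The group $SU(2)_L$ acts on four doublets in $F_1$ and one in $F_2$. Doublets with the charges of the Higgs fields occur in the square bracket of (15).

**Gluons:** these are the dual gauge fields of $SU(3)\subset SU(4)$, which acts as $3$ in $F_1$ and as $\bar3$ in $F_2$.

**Lepto-quarks:** these are the gauge fields $(3,1)_{2/3}+(\bar3,1)_{-2/3}$ of $SU(4)$, which acquire mass from $\tau$.

The vacuum is supersymmetric. The sleptons and squarks are therefore the scalar components of (16) and (17), and the gluinos and gauginos lie in the dual vector multiplets.

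It remains to check that the composite gauge fields are weakly coupled. All of $s_1+s_2$ is massless, apart from the multiplets eaten when $H$ breaks to (14). For the Dynkin indices we have $T({\rm Sym}^2F_i)=16\,T(F_i)$.

For colour, $T(F_1)=T(F_2)=\frac12$, so the $s_i$ contribute 16. The eaten $3+\bar3$ removes 1.

For weak isospin, $T(F_1)=2$ and $T(F_2)=\frac12$, so the $s_i$ contribute 40. The adjoints of $Sp(6)_L$ and $Sp(4)$ have indices 12 and 3, so the eaten multiplets remove $12+3-2=13$.

Any other massless field lowers the coefficients further, and therefore

$$b_3\le9-15=-6,\qquad b_2\le6-27=-21 .\tag{18}$$

Hypercharge is infrared free automatically. All three couplings flow to zero at long distances, whatever their values at the scale of compositeness. This establishes (iii).

The same steps give $g$ generations if we replace $SU(9)$ by $SU(6+g)$, $SU(14)$ by $SU(8+2g)$, $Sp(6)$ by $Sp(2g)$, and the exponent 7 in (6) by $4+g$. One finds

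$$c_g:c_{g+1}:c_{g+2}=35:-10(g+1):4(g+1)(g+2),$$

and the stationary point is $x=-5/(2g+2)$, where $f\ne0$. The one-loop coefficient of each $Spin(9)$ is then $7-2g$. Within this family, asymptotic freedom allows at most three generations.

The result has limits. The superpotential (3) is non-renormalizable, and its last term is irrelevant in the ultraviolet. The vacuum is located by duality and holomorphy, and we have no perturbative flow that reaches it from the variables (1). It is also one point of a moduli space, and we have not given a mechanism that selects it. The vector-like multiplets, some of which have exotic charges, must be made heavy in a realistic model. The Standard Model symmetry permits such masses, but we have not constructed them, nor the Yukawa couplings or the breaking of supersymmetry.

In this model the fields (1) have no colour, weak isospin or hypercharge, since the group (14) does not act on them. That is the property which [1] asked of its constituents. They have no handedness either, so the chirality of the quarks and leptons is itself produced by the binding.
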